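\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gen}{\preccurlyeq}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\op}[1]{\langle #1\rangle}

\title{Infinitary unification in finite-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There is a three-valued logic with infinitary unification. It is a finitely axiomatizable and algebraizable conservative expansion of classical logic, and it has the deduction theorem. Logics and algebras of infinitary type with $N$ values exist exactly when $N\geq 3$. If infinitely many connectives are allowed, there are continuum many of them on three values, up to term equivalence. A five-element algebra of infinitary type generates a finitely based, congruence distributive and congruence $3$-permutable variety. The main tool is a condition on term operations which excludes all nullary problems at once.
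\end{abstract}

\section{Introduction.}

A unifier of a formula is a substitution which turns it into a theorem. A unifier of a system of equations turns the equations into identities. A set of unifiers is complete if every unifier is an instance of one of its members. A problem is unitary, finitary or infinitary (of type $1$, $\omega$ or $\infty$) if it has a minimal complete set with one, several or infinitely many members. It is nullary (of type $0$) if it has no minimal complete set. A logic, or a variety, gets the worst type of its problems, see \cite{BS}. So type $\infty$ makes two demands: finite complete sets must fail for one problem, while minimal complete sets must exist for all of them.

Plotkin \cite{Plo} found type $\infty$ in semigroups. For logics and varieties given by finite algebras, the known classifications produce the other three types. Discriminator varieties, and hence the finite-valued {\L}ukasiewicz logics, are unitary by Burris \cite{Bur}. Baader \cite{Baa} classified the varieties of bands and none is infinitary. Bova and Cabrer \cite{BC} classified all problems over De Morgan and Kleene algebras, with the same outcome. Ghilardi \cite{Ghi04} found finite-valued intermediate logics with nullary unification. Dzik, Kost and Wojtylak \cite{DKW1,DKW2} characterized finitary unification in locally tabular modal and intermediate logics by a bound on the number of variables in unifiers. They also state in \cite{DKW2} that locally tabular intermediate logics are never infinitary.

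The closest predecessor of our results is a locally finite variety of groupoids with constants which has type $\infty$. It is due to Willard and is reported by Cabrer and Metcalfe \cite{CM}.\footnote{This variety appears to be generated by a finite algebra, so we do not claim the bare existence of a finite algebra of type $\infty$ as new.} The contrast between terms with and without a repeated variable, which we exploit below, is already present there. Willard's example is purely equational. As far as we know, it has been open whether type $\infty$ is possible for a finite-valued, or even a locally tabular, algebraizable logic. The same goes for finitely generated congruence distributive varieties. We answer both questions and find the least number of values needed. The results are as follows.

\medskip
\noindent 1) We give a sufficient condition for a finite algebra to have no nullary problem (Theorem \ref{criterion}).

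\noindent 2) There is a three-valued, finitely axiomatizable and algebraizable logic with infinitary unification (Theorem \ref{main}). It results from the external connectives of three-valued logic by adding two ternary connectives. The construction works for any larger number of values. It gives continuum many clones of infinitary type (Theorem \ref{many}).

\noindent 3) There is a five-element algebra of infinitary type whose variety is finitely based, congruence distributive and congruence $3$-permutable (Theorem \ref{five}).

\noindent 4) Two values do not suffice, either for algebras or for logics (Theorem \ref{two}). Thus the bound in 2) is optimal.

\section{Basic Concepts.}

\subsection{Finite-Valued Logics.}

Let $\mathbf A$ be an algebra on a finite set $A$ and let $\Var$ be a countably infinite set of variables. A \emph{valuation} is a map $v\colon\Var\to A$. An \emph{operation} is a map $g$ from valuations to $A$ which depends on finitely many variables only. We write $\ess(g)$ for the set of variables on which $g$ really depends. The operations defined by terms (formulas) of $\mathbf A$ are its \emph{term operations}. They form the free algebra of the variety generated by $\mathbf A$. We often use the same symbol for a term and its operation.

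A set $D\subseteq A$ of designated values determines the \emph{$|A|$-valued logic} $(\mathbf A,D)$. In it, $\Gamma\vdash\varphi$ means that each valuation which gives designated values to all members of $\Gamma$ gives such a value to $\varphi$. Suppose that some formula $\Delta(x,y)$ is designated exactly when $x=y$, and that some equation in $x$ holds exactly when $x\in D$. Then the logic is \emph{algebraizable}, and its equivalent algebraic semantics is the quasivariety generated by $\mathbf A$, see \cite{BP}.

We need the following result of Webb \cite{Webb}.

\begin{theorem}\label{webb}
On each finite set there is a binary operation $w$ such that every operation on this set is defined by a term in $w$.
\end{theorem}

The term can always be taken different from a variable, since the identity map is a positive power of a cyclic permutation.

\subsection{Unifiers and Their Types.}

A \emph{substitution} $\theta$ assigns term operations to variables. It acts on valuations by $\theta^*(v)(z)=\theta(z)(v)$ and on term operations by $\theta(g)(v)=g(\theta^*(v))$. For $n$-tuples $\tau,\sigma$ of term operations we put
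\[
\tau\gen\sigma\quad\Leftrightarrow\quad\text{there is $\theta$ with }\theta(\tau_i)=\sigma_i\text{ for }i=1,\dots,n.
\]
Then $\tau$ is \emph{more general} than $\sigma$, and $\sigma$ is an \emph{instance} of $\tau$.\footnote{This is the usual pre-order, which compares unifiers on the variables of the problem. Comparing them on all variables leads to different types, see \cite{BF}.}

A \emph{unifier} of a set $X\subseteq A^n$ is an $n$-tuple $\sigma$ of term operations such that $\sigma(v)\in X$ for every valuation $v$. The problems of the algebra $\mathbf A$ are the solution sets $X$ of finite systems of equations. The problems of the logic $(\mathbf A,D)$ are the sets $X$ on which finitely many given formulas are designated. The type of the algebra, or of the logic, is the greatest type of its unifiable problems in the order $1<\omega<\infty<0$. The type of $\mathbf A$ is thus the elementary unification type of the variety it generates.

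A unifier $\mu$ of $X$ is \emph{minimal} if $\rho\gen\mu$ implies $\mu\gen\rho$, for each unifier $\rho$ of $X$. We use three standard facts.

\begin{lemma}\label{basic}
Let $X\subseteq A^n$ have a unifier.
\begin{enumerate}
\item[(i)] For each $m$ there are, up to renaming, only finitely many unifiers of $X$ which depend on at most $m$ variables.
\item[(ii)] If each unifier of $X$ is an instance of a minimal one, then $X$ is not nullary.
\item[(iii)] If any two unifiers of $X$ are instances of a common unifier, then $X$ is unitary or nullary.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) holds as $A$ is finite. For (ii), take one unifier from each equivalence class of minimal unifiers. In (iii), any two members of a complete set are instances of a single member, so a minimal complete set has one element.
\end{proof}

\section{The Rank of Term Operations.}

A \emph{box} over a finite set $Z\subseteq\Var$ is a map $E$ from valuations to subsets of $A$ such that
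\begin{enumerate}
\item[(B1)] $E(v)$ depends only on the restriction of $v$ to $Z$;
\item[(B2)] every operation $g$ with $g(v)\in E(v)$ for all $v$ is a term operation.
\end{enumerate}
The operations in (B2) are said to \emph{lie in} $E$. They may depend on any number of variables outside $Z$. The \emph{rank} of a term operation $g$ is the least $|Z|$ such that $g$ lies in a box over $Z$. The box $E(v)=\{g(v)\}$ shows that the rank is at most $|\ess(g)|$.

The next lemma applies L\"owenheim's formula for general solutions \cite{Low} inside boxes. For primal algebras the formula is used in \cite{Nip}.

\begin{lemma}\label{low}
Let $\sigma$ be a unifier of $X\subseteq A^n$ whose components have rank at most $r$. Then $\sigma$ is an instance of a unifier of $X$ which depends on at most $n(r+1)$ variables.
\end{lemma}

\begin{proof}
Let $\sigma_i$ lie in a box $E_i$ over $Z_i$, where $|Z_i|\leq r$, and let $Z=Z_1\cup\dots\cup Z_n$. The set
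\[
Y(v)=X\cap\bigl(E_1(v)\times\dots\times E_n(v)\bigr)
\]
contains $\sigma(v)$ and depends only on the restriction of $v$ to $Z$. Choose $d(v)\in Y(v)$ depending only on this restriction. Take distinct variables $y_1,\dots,y_n\notin Z$ and put
\[
\mu(v)=\begin{cases}(v(y_1),\dots,v(y_n))&\text{if this tuple is in }Y(v),\\ d(v)&\text{otherwise.}\end{cases}
\]
Each $\mu_i$ lies in $E_i$ and so is a term operation. Hence $\mu$ is a unifier of $X$. Let $\theta$ send $y_i$ to $\sigma_i$ and fix all other variables. Then $\theta^*(v)$ agrees with $v$ on $Z$, and its values at $y_1,\dots,y_n$ form the tuple $\sigma(v)\in Y(v)$. Thus $\theta(\mu_i)=\sigma_i$ for all $i$.
\end{proof}

Call a term operation $g$ \emph{rigid} if the term operations $g'\gen g$ have bounded rank. The bound may depend on $g$. Clearly, if $g$ is rigid and $g'\gen g$, then $g'$ is rigid.

\begin{theorem}\label{criterion}
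If the non-rigid term operations of a finite algebra $\mathbf A$ have bounded rank, then no unifiable set $X\subseteq A^n$ is nullary.
\end{theorem}

\begin{proof}
Let $\sigma$ be a unifier of $X$. Among the unifiers $\tau\gen\sigma$ choose one with the greatest number of rigid components. Let $U$ be the set of all unifiers $\rho\gen\tau$.

Take $\rho\in U$. We have $\rho_i\gen\tau_i$ for each $i$, so $\rho_i$ is rigid whenever $\tau_i$ is. By the choice of $\tau$, the other components of $\rho$ are non-rigid. In the first case the rank of $\rho_i$ is bounded in terms of $\tau_i$. In the second case it is bounded by the assumption. So one number bounds the ranks of all components of all members of $U$.

By Lemmas \ref{low} and \ref{basic}(i), there is a finite set $M\subseteq U$ such that each member of $U$ is an instance of a member of $M$. Let $\mu$ be minimal in the finite pre-ordered set $M$. If $\rho\gen\mu$ is a unifier, then $\rho\in U$, so $\mu'\gen\rho\gen\mu$ for some $\mu'\in M$. This gives $\mu\gen\mu'\gen\rho$. Hence $\mu$ is a minimal unifier with $\mu\gen\sigma$, and Lemma \ref{basic}(ii) applies.
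\end{proof}

\section{Logics with Graph Connectives.}\label{graphs}

\subsection{The Connectives.}

Let $A$ be a finite set with three distinguished elements $0,1,u$. The main case is $A=\{0,1,u\}$. The only designated value is $1$. An operation is \emph{Boolean} if all its values are in $\{0,1\}$. We begin with the Boolean connectives $\to$, $\neg$ and $J_c$, for $c\in A$, given by
\[
x\to y=0\ \Leftrightarrow\ x=1\text{ and }y\neq1,\qquad
\neg x=0\ \Leftrightarrow\ x=1,\qquad
J_cx=1\ \Leftrightarrow\ x=c.
\]
With $w$ as in Theorem \ref{webb}, let
\begin{equation}\label{q}
q(z,x,y)=\begin{cases}w(x,y)&\text{if }z=u,\\0&\text{otherwise.}\end{cases}
\end{equation}

A \emph{graph} $G$ is finite and undirected, may have loops, and has a nonempty vertex set $V(G)\subseteq\Var$. A set of vertices is \emph{independent} if it contains no edge and no loop. We define the operation $\op G$ by
\[
\op G(v)=\begin{cases}
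u&\text{if $v(z)=u$ for all }z\in V(G),\\
1&\text{if $v(z)\in\{1,u\}$ for all $z\in V(G)$, and the set}\\
 &\quad\{z\in V(G):v(z)=1\}\text{ is nonempty and independent},\\
0&\text{otherwise.}
\end{cases}
\]
Let $H_0$ be the path with the two edges $xy$ and $xz$, and write $f(x,y,z)$ for $\op{H_0}$. So $f(u,u,u)=u$,
\[
f(1,u,u)=f(u,1,u)=f(u,u,1)=f(u,1,1)=1,
\]
and all other values of $f$ are $0$.

A set $\mathcal G$ of graphs is \emph{suitable} if $H_0\in\mathcal G$, its members have no loops and no isolated vertices, and for each $k$ only finitely many of them are $k$-colourable. For such a set we put
\[
\mathbf A(\mathcal G)=\bigl(A;\ \to,\ \neg,\ (J_c)_{c\in A},\ q,\ (\op H)_{H\in\mathcal G}\bigr),\qquad
\mathsf L(\mathcal G)=(\mathbf A(\mathcal G),\{1\}).
\]
The basic example is $\mathcal G=\{H_0\}$, where $q$ and $f$ are the only non-Boolean connectives.

An operation $g$ is \emph{guarded} by a variable $z$ if $g(v)=0$ whenever $v(z)\neq u$. It is \emph{soft} if it is Boolean or guarded by some variable.

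\begin{lemma}\label{soft}
Every soft operation is a term operation of $\mathbf A(\mathcal G)$ of rank at most $1$.
\end{lemma}

\begin{proof}
On $\{0,1\}$ the connectives $\to$ and $\neg$ are classical. So each Boolean operation has a disjunctive normal form in the formulas $J_cx$. Let $g$ be guarded by $z$. Write $g$ as a term in $w$ which is not a variable, and replace each $w(\cdot,\cdot)$ by $q(z,\cdot,\cdot)$. The new term agrees with $g$ where $v(z)=u$ and is $0$ elsewhere, so it defines $g$.

It follows that the constant map $E(v)=\{0,1\}$ is a box over $\emptyset$. Likewise, the map with $E(v)=A$ for $v(z)=u$, and $E(v)=\{0\}$ otherwise, is a box over $\{z\}$.
\end{proof}

\begin{theorem}\label{logic}
The logic $\mathsf L(\mathcal G)$ is algebraizable, its $\{\to,\neg\}$-fragment is classical logic, and $\Gamma,\varphi\vdash\psi$ holds iff $\Gamma\vdash\varphi\to\psi$. The logic and the algebra $\mathbf A(\mathcal G)$ have the same problems. If $\mathcal G$ is finite, the logic is axiomatized by modus ponens and finitely many axiom schemata.
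\end{theorem}

\begin{proof}
By Lemma \ref{soft}, the characteristic function of any $X\subseteq A^n$ is a term operation. This applies to the equality relation, and the equation $x\approx(x\to x)$ holds exactly when $x=1$. So the logic is algebraizable, and every $X$ is a problem both of the logic and of the algebra. The map $J_1$ is a homomorphism of $(A;\to,\neg)$ onto the classical algebra which preserves and reflects the designated value. This gives the claim about the fragment and the deduction theorem.

The axiomatization follows Rosser and Turquette \cite{RT}. Define $\land,\lor,\leftrightarrow$ classically from $\to$ and $\neg$. Take the classical schemata together with
\[
x\leftrightarrow J_1x,\qquad\bigvee_{c\in A}J_cx,\qquad\neg(J_cx\land J_dx),\qquad\bigwedge_iJ_{c_i}x_i\to J_{o(\bar c)}\,o(\bar x),
\]
for all $c\neq d$, all connectives $o$ and all tuples $\bar c$ of values. These schemata are valid. If $\varphi$ is not derivable from $\Gamma$, extend $\Gamma\cup\{\neg\varphi\}$ to a maximal consistent set. Send each formula $\psi$ to the unique $c$ for which $J_c\psi$ is in this set. This is a homomorphism into $\mathbf A(\mathcal G)$ which gives the value $1$ to all members of $\Gamma$ and not to $\varphi$.
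\end{proof}

\subsection{Term Operations.}

We say that an operation $g$ \emph{has the graph} $G$ if $g$ and $\op G$ take the value $u$ at the same valuations, and also the value $1$ at the same valuations. For instance, a variable has the graph with one vertex and no loop.

An operation $g$ which has a loopless graph $G$ has no other graph. Indeed, let $v_S$ be the valuation which is $1$ on $S$ and $u$ elsewhere. In any graph of $g$, a variable $z$ is a vertex iff $g(v_{\{z\}})\neq u$, and a nonempty set $S$ of vertices is independent iff $g(v_S)=1$. Such a $g$ is not soft, because $g(v_\emptyset)=u$ and $g(v_{\{z\}})\neq0$ for every variable $z$.

Given a graph $H$ and graphs $G_h$ for $h\in V(H)$, let $H[G_h]$ be the graph on $\bigcup_hV(G_h)$ with the following edges:
\begin{itemize}
\item the edges of each $G_h$;
\item all $yz$ with $y\in V(G_h)$ and $z\in V(G_k)$, where $hk$ is an edge of $H$.
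\end{itemize}
The sets $V(G_h)$ may overlap. If $y=z$ in the second clause, we get a loop.

\begin{lemma}\label{comp}
If a term operation $g$ has the graph $H$, and $\theta(h)$ has the graph $G_h$ for each $h\in V(H)$, then $\theta(g)$ has the graph $H[G_h]$.
\end{lemma}

\begin{proof}
Let $W=\bigcup_hV(G_h)$ and $S=\{z\in W:v(z)=1\}$. We have $\theta(g)(v)=u$ iff $\theta(h)(v)=u$ for all $h$, that is, iff $v$ is $u$ on $W$. Further, $\theta(g)(v)\in\{1,u\}$ iff all $\theta(h)(v)$ are in $\{1,u\}$ and the set $\{h:\theta(h)(v)=1\}$ is independent in $H$. This says that $v$ maps $W$ into $\{1,u\}$, that $S$ contains no edge or loop of any $G_h$, and that $S$ does not meet both $V(G_h)$ and $V(G_k)$ for any edge $hk$. The last two conditions say that $S$ is independent in $H[G_h]$.
\end{proof}

A term is \emph{pure} if it is built from variables by the connectives $\op H$, $H\in\mathcal G$. We define its graph $G(t)$ by induction. For a variable it is the one-vertex graph, and for $t=\op H(t_h:h\in V(H))$ it is $H[G(t_h)]$. The vertices of $G(t)$ are the variables of $t$. By Lemma \ref{comp}, $t$ has the graph $G(t)$. If $t$ is not a variable, its values are in $\{0,1,u\}$, so $t$ defines $\op{G(t)}$. In particular, if $G(t)$ has a loop at $z$, then $t$ is guarded by $z$.

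\begin{lemma}\label{normal}
Let $g$ be a term operation of $\mathbf A(\mathcal G)$.
\begin{enumerate}
\item[(i)] Either $g$ is soft, or it is defined by a pure term with a loopless graph.
\item[(ii)] If $\theta(g)$ is not soft, then $g$ is defined by a pure term $t$ with a loopless graph, and so is $\theta(z)$ for each variable $z$ of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make two observations.

(a) \emph{If one of the arguments of $\op G$ is soft, then the result is soft.} With a Boolean argument the result is never $u$, and so it is Boolean. With an argument guarded by $z$ the result is guarded by $z$.

(b) \emph{Suppose that $s$ is soft or has a graph, and that an operation $s'$ is $0$ wherever $s\neq u$. Then $s'$ is soft.} If $s$ is Boolean, then $s'$ is constantly $0$. Otherwise let $z$ be a guard of $s$ or a vertex of its graph. Then $s(v)=u$ implies $v(z)=u$, so $s'$ is guarded by $z$.

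We prove (i) by induction on terms. Variables are pure, and terms which begin with $\to$, $\neg$ or $J_c$ are Boolean. A term $q(s,t_1,t_2)$ is soft by (b). A term which begins with $\op H$ is soft by (a), unless all its arguments are defined by pure terms. In that case it is itself defined by a pure term, which is guarded or has a loopless graph.

For (ii), note that instances of soft operations are soft. This is clear for Boolean operations. For an operation guarded by $z$, apply (b) to $s=\theta(z)$, which (i) allows. So $g$ is not soft, and (i) gives $t$. If $t$ is a variable $z$, then $\theta(z)=\theta(g)$ is not soft. Otherwise $g=\op{G(t)}$, and by (a) no $\theta(z)$ with $z$ in $t$ is soft. Now use (i) again.
\end{proof}

\begin{lemma}\label{rigid}
Every term operation of $\mathbf A(\mathcal G)$ which is not soft is rigid.
\end{lemma}

\begin{proof}
Let $g$ be such an operation, let $G$ be its loopless graph and let $k=|V(G)|$. We first show that only finitely many pure terms define $g$.

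If $t$ is such a term, then $G(t)=G$. So the variables of $t$ are the vertices of $G$, and all subterms of $t$ have loopless graphs. Consider a subterm $s=\op H(t_h:h\in V(H))$. For each edge $hh'$ of $H$, the terms $t_h$ and $t_{h'}$ have no common variable. Choosing one variable from each $t_h$ therefore gives a proper $k$-colouring of $H$, which leaves finitely many possibilities for $H$. Moreover, $H$ has no isolated vertex, so each $t_h$ has fewer variables than $s$. Hence $t$ has depth less than $k$, and the claim follows.

Let $\ell$ bound the number of occurrences of variables in these terms, and suppose that $\theta(g')=g$. By Lemma \ref{normal}(ii), $g'$ is defined by a pure term $t'$, and replacing its variables by suitable pure terms gives a pure term for $g$. So $t'$ has at most $\ell$ variables, and $g'$ has rank at most $\ell$.
\end{proof}

\section{Unification Types.}

\subsection{Three or More Values.}

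To exclude finite complete sets we show that no bound on the number of variables of a unifier suffices. Pigeonhole arguments of this kind are used for Kripke models in \cite{DKW1,DKW2}.

\begin{lemma}\label{lower}
The formula $J_ux_2\to J_ux_1$ has no finite complete set of unifiers in $\mathsf L(\mathcal G)$.
\end{lemma}

\begin{proof}
Write $x\cdot y$ for $f(x,y,y)$, and associate products to the left. For distinct variables $b_0,a_1,b_1,a_2,b_2,\dots$ and $n\geq1$ put
\[
s_0=b_0,\qquad s_n=f(s_{n-1},a_n,b_n),\qquad t_n=f(b_0,\ a_1\cdots a_n,\ b_1\cdots b_n).
\]
The graphs $G(s_n)$ and $G(t_n)$ are loopless and have the same vertices. So $s_n$ and $t_n$ take the value $u$ at the same valuations, and $(s_n,t_n)$ is a unifier. For $1\leq i,j\leq n$, the pair $a_ib_j$ is an edge of $G(s_n)$ iff $i\neq j$, and it is never an edge of $G(t_n)$.

Let $(g,h)$ be a unifier with $\theta(g)=s_n$ and $\theta(h)=t_n$. By Lemma \ref{normal}(ii), $g$ and $h$ have loopless graphs $G$ and $H$, and $\theta(z)$ has a graph $G_z$ for each vertex $z$ of $G$ or $H$. By Lemma \ref{comp},
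\[
G(s_n)=G[G_z]\qquad\text{and}\qquad G(t_n)=H[G_z].
\]
We have $V(G)\subseteq V(H)$. Otherwise some valuation $v_{\{z\}}$ would give $h$ the value $u$ and $g$ a different value. So for $z\in V(G)$ each edge of $G_z$ is an edge of $G(t_n)$, and it is not of the form $a_ib_j$ with $i,j\geq1$.

Suppose that $n>2^{|V(G)|}$. Then there are distinct $i,j\geq1$ such that $b_i$ and $b_j$ belong to the same sets $V(G_z)$, $z\in V(G)$. The edge $a_ib_j$ of $G[G_z]$ lies in no $G_z$. Hence $a_i\in V(G_z)$ and $b_j\in V(G_{z'})$ for some edge $zz'$ of $G$. But then $b_i\in V(G_{z'})$, and $a_ib_i$ is an edge of $G(s_n)$, which is false.

Thus $n\leq2^{|V(G)|}$. Since $G$ is determined by $g$, each unifier has only finitely many of the pairs $(s_n,t_n)$ among its instances.
\end{proof}

\begin{theorem}\label{main}
For each suitable $\mathcal G$, the logic $\mathsf L(\mathcal G)$ and the algebra $\mathbf A(\mathcal G)$ have infinitary unification. In particular, for each $N\geq3$ there is an $N$-valued, finitely axiomatizable and algebraizable logic with infinitary unification.
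\end{theorem}

\begin{proof}
By Lemmas \ref{rigid} and \ref{soft}, the non-rigid term operations have rank at most $1$. By Theorem \ref{criterion}, no problem is nullary. So the formula of Lemma \ref{lower} is infinitary. For the last claim take $|A|=N$ and $\mathcal G=\{H_0\}$, and use Theorem \ref{logic}.
\end{proof}

\begin{theorem}\label{many}
There are continuum many three-element algebras of infinitary type, no two of which have the same term operations.
\end{theorem}

\begin{proof}
By Erd\H os \cite{Erd}, there are graphs whose girth and chromatic number are both arbitrarily large. Choose connected triangle-free loopless graphs $H_1,H_2,\dots$ with $3\leq\chi(H_1)<\chi(H_2)<\cdots$, such that the girth of $H_j$ exceeds $|V(H_i)|$ for $1\leq i<j$. For such $i,j$ there is no homomorphism $H_j\to H_i$, by the chromatic numbers. There is no homomorphism $H_i\to H_j$ either, since its image would be a forest.

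For $S\subseteq\{1,2,\dots\}$, the set $\mathcal G_S=\{H_0\}\cup\{H_i:i\in S\}$ is suitable. It suffices to show that, for $j\geq1$, $\op{H_j}$ is a term operation of $\mathbf A(\mathcal G_S)$ only if $j\in S$. If it is a term operation, Lemma \ref{normal}(i) gives $H_j=H[G_h]$ for some $H\in\mathcal G_S$ and some graphs $G_h$. Choosing a vertex in each $G_h$ gives a homomorphism $H\to H_j$, so $H=H_j$ or $H=H_0$. In the second case $V(H_j)$ splits into two nonempty parts with all edges between them present. As $H_j$ has no triangle, both parts are independent, contrary to $\chi(H_j)\geq3$. So $j\in S$.
\end{proof}

\subsection{Congruence Distributive Varieties.}

Let $B=\{0,1,u,e,\top\}$. We use an auxiliary commutative and associative product on $B$, in which $u\cdot u=u$, $u\cdot1=1\cdot u=1$, and all other products are $0$. It is not a basic operation. The algebra $\mathbf B$ has the operation $q$ defined on $B$ by \eqref{q}, and the operations
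\[
\pi(x)=\begin{cases}u&\text{if }x=u,\\1&\text{if }x=e,\\0&\text{otherwise,}\end{cases}
\qquad
x\circ y=\begin{cases}\top&\text{if }x=\top,\\x\cdot\pi(y)&\text{otherwise,}\end{cases}
\]
\[
x\Rightarrow y=\begin{cases}y&\text{if }x=\top,\\\top&\text{otherwise,}\end{cases}
\qquad
I_cx=\begin{cases}\top&\text{if }x=c,\\0&\text{otherwise}\end{cases}\quad(c\in B).
\]
Note that
\begin{equation}\label{square}
\pi(c)\cdot\pi(c)=c\cdot\pi(c)=0\qquad\text{for }c\neq u.
\end{equation}
For a finite nonempty $Z\subseteq\Var$ let $p_Z(v)=\prod_{y\in Z}\pi(v(y))$. We consider four kinds of maps, where $z\notin Z$ in the third:
\begin{align*}
K_z(v)&=\{v(z),\top\},&
R_{z,Z}(v)&=\begin{cases}\{\top\}&\text{if }v(z)=\top,\\\{v(z)\cdot p_Z(v),0,\top\}&\text{otherwise,}\end{cases}\\
P_Z(v)&=\{p_Z(v),0,\top\},&
D_z(v)&=\begin{cases}B&\text{if }v(z)=u,\\\{0,\top\}&\text{otherwise.}\end{cases}
\end{align*}

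\begin{lemma}\label{boxes}
The maps $K_z$, $P_Z$, $R_{z,Z}$ and $D_z$ are boxes of $\mathbf B$, and each term operation of $\mathbf B$ lies in one of them. Moreover:
\begin{enumerate}
\item[(a)] if $g$ lies in any of them, there is a variable $y$ such that $g(v)=u$ implies $v(y)=u$;
\item[(b)] if $g$ lies in $P_Z$, $R_{z,Z}$ or $D_z$, there is a variable $y$ such that $\pi(g(v))\neq0$ implies $v(y)=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{0,\top\}$, the operations $\Rightarrow$ and $I_0$ are classical implication and negation. So all operations with values in $\{0,\top\}$ are term operations. Let $S$ be a condition on the values of finitely many variables, and let $\chi_S$ be $\top$ where $S$ holds and $0$ elsewhere. For a term operation $g$ we put $g|_S=(\chi_S\Rightarrow g)$. This term operation equals $g$ where $S$ holds and $\top$ elsewhere.

If $g$ lies in $K_z$, then $g=z|_{g\neq\top}$. If $g$ lies in $D_z$, then $g=g_0|_{g\neq\top}$ for an operation $g_0$ guarded by $z$, and $g_0$ is a term in $q$ as in Lemma \ref{soft}. If $Z=\{y_1,\dots,y_n\}$ and $g$ lies in $P_Z$ or in $R_{z,Z}$, then $g=t|_{g\neq\top}$, where, respectively,
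\[
t=\pi(y_1|_{g\neq0})\circ y_2\circ\dots\circ y_n\qquad\text{or}\qquad t=z\circ(y_1|_{g\neq0})\circ y_2\circ\dots\circ y_n,
\]
associated to the left. So the four maps are boxes.

In (a) and (b) take $y=z$ for $K_z$ and $D_z$, and any $y\in Z$ for $P_Z$ and $R_{z,Z}$. For (b), note that operations in $P_Z$ and $R_{z,Z}$ never take the value $e$.

We show by induction that each term lies in one of the boxes. A variable $z$ lies in $K_z$, and $I_cs$ lies in any $D_z$. The term $s\Rightarrow t$ lies in the box of $t$, and $q(s,t_1,t_2)$ lies in some $D_y$ by (a). There remain $\pi(t)$ and $s\circ t$. By (b), both lie in some $D_y$ unless the box of $t$ is of the form $K_y$. In that case $\pi(t(v))\in\{\pi(v(y)),0\}$, so $\pi(t)$ lies in $P_{\{y\}}$. If $s$ lies in $D_z$, so does $s\circ t$. Let $s$ lie in $K_z$, $P_Z$ or $R_{z,Z}$. If $y$ is one of the variables of this box, then $s\circ t$ lies in $D_y$ by \eqref{square}. If not, it lies in $R_{z,\{y\}}$, $P_{Z\cup\{y\}}$ or $R_{z,Z\cup\{y\}}$, respectively.
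\end{proof}

\begin{lemma}\label{rigid5}
Suppose that $g=\theta(g')$ and that $g$ lies in no box $D_z$. Then $g'$ lies in no such box. If $g'$ lies in $P_Z$ or $R_{z,Z}$, then $|Z|\leq|\ess(g)|$. If $g'$ lies in $P_Z$, then $g$ lies in $P_{Z'}$ for some $Z'\subseteq\ess(g)$ with $|Z'|=|Z|$.
\end{lemma}

\begin{proof}
If $g'$ lay in $D_z$, then (a) applied to $\theta(z)$ would put $g$ in some $D_y$. Let $g'$ lie in $P_Z$ or $R_{z,Z}$. Then
\begin{equation}\label{zero}
\prod_{y\in Z}\pi(\theta(y)(v))=0\quad\text{implies}\quad g(v)\in\{0,\top\}.
\end{equation}
By (b) and the assumption on $g$, each $\theta(y)$ with $y\in Z$ lies in a box $K_{y'}$. So $\pi(\theta(y)(v))$ is $\pi(v(y'))$ or $0$. The variables $y'$ are distinct, since a repeated one would put $g$ in $D_{y'}$ by \eqref{square} and \eqref{zero}. Also by \eqref{zero}, $g(v)\in\{0,\top\}$ whenever $v(y')=0$. As $g$ takes some value outside $\{0,\top\}$, we get $y'\in\ess(g)$. Both claims follow with $Z'=\{y':y\in Z\}$.
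\end{proof}

\begin{theorem}\label{five}
The variety generated by $\mathbf B$ is finitely based, congruence distributive and congruence $3$-permutable, and it has infinitary unification.
\end{theorem}

\begin{proof}
Consider the ternary term operations
\[
d_1=x|_{x=y\text{ or }x=z},\qquad d_2=z|_{x=y\text{ or }x=z},\qquad d_3=x|_{y=z\text{ or }x=z}
\]
in the variables $x,y,z$. They satisfy
\begin{gather*}
d_1(x,y,x)=d_2(x,y,x)=x,\qquad d_1(x,x,z)=d_3(x,z,z)=x,\qquad d_2(x,x,z)=z,\\
d_1(x,z,z)=d_2(x,z,z)=d_3(x,x,z).
\end{gather*}
So $d_1,d_2$ are J\'onsson terms, and the variety is congruence distributive \cite{Jon}. Further, $d_3,d_2$ are Hagemann--Mitschke terms, and the variety is $3$-permutable \cite{HM}. By Baker \cite{Bak}, a finite algebra of finite signature which generates a congruence distributive variety is finitely based.

By Lemmas \ref{boxes} and \ref{rigid5}, if $g$ lies in no box $D_z$, then each $g'\gen g$ has rank at most $|\ess(g)|+1$. So the non-rigid term operations have rank at most $1$, and no problem is nullary by Theorem \ref{criterion}.

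The term $I_uI_ux$ is constantly $0$, so the unifiers of the equation $I_\top x\approx I_uI_ux$ are the term operations which never take the value $\top$. Let $Z_n$ be a set of $n\geq1$ variables. Then $p_{Z_n}$ is a unifier. It lies in no box $D_z$, because its value is $1$ or $u$ when $z$ is $e$ and all other variables are $u$.

Let a unifier $g'$ have some $p_{Z_n}$ as an instance. It lies in no $D_z$ by Lemma \ref{rigid5}. It lies in no $K_z$ or $R_{z,Z}$, as it is never $\top$. So we can fix $Z$ such that $g'$ lies in $P_Z$. Whenever $g'\gen p_{Z_n}$, the operation $p_{Z_n}$ lies in $P_{Z'}$ for some $Z'\subseteq Z_n$ with $|Z'|=|Z|$. If there were $z\in Z_n\setminus Z'$, the valuation just considered would give $p_{Z_n}$ the value $1$ and $p_{Z'}$ the value $u$, which is impossible. So $n=|Z|$. Each unifier thus has at most one $p_{Z_n}$ as an instance, and the equation has no finite complete set of unifiers.
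\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{five} also hold for unification with parameters. Fix a finite set of variables which substitutions are not allowed to move, and let the problem $X$ depend on their values. In Lemma \ref{low} we add these variables to $Z$, and the proof of Theorem \ref{criterion} is unchanged. The arguments against finite complete sets apply to all substitutions, hence also to those which fix the parameters.
\end{remark}

\subsection{Two Values.}

This subsection shows that Theorem \ref{main} is optimal, and we claim no novelty for its ingredients. Case (b) below is covered by \cite{Bur}. Cases (d) and (e) adapt the known nullary problem $x_1\land x_2\approx x_3\lor x_4$ of distributive lattices, see \cite{Ghi97,CM}.

By Post's classification \cite{Post,Lau}, up to interchanging $0$ and $1$, the set $C$ of term operations of an algebra on $\{0,1\}$ satisfies one of the following:
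\begin{enumerate}
\item[(a)] all members of $C$ are affine, or all are constants and conjunctions of variables;
\item[(b)] $C$ contains the ternary discriminator;
\item[(c)] all members of $C$ preserve $0$, and $C$ contains $x\land(y\to z)$;
\item[(d)] all members of $C$ are monotone, and $C$ contains every monotone operation which preserves $1$ and lies below some variable;
\item[(e)] $C$ consists of all monotone self-dual operations.
\end{enumerate}
In case (a), if some member depends on two or more variables, then $C$ contains $x+y+z$ or $x\land y\land z$, respectively.

\begin{theorem}\label{two}
A two-element algebra is unitary or finitary in cases (a)--(c), and nullary in cases (d) and (e). Every two-valued logic is unitary or finitary.
\end{theorem}

\begin{proof}
Let $X\subseteq\{0,1\}^n$ be the solution set of a finite system of equations, and let $\sigma$ be a unifier of $X$.

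(a) Suppose that three variables $x,y,z$ are essential in the same nonempty set of components of $\sigma$. Identifying them with $x$ gives a unifier from which $\sigma$ is recovered by substituting $x+y+z$, or $x\land y\land z$, for $x$. So each unifier is equivalent to one in at most $2^{n+1}$ variables, and Lemma \ref{basic}(i) applies.

(b), (c) Let $\mu(\bar x)=\bar x$ for $\bar x\in X$. For $\bar x\notin X$ let $\mu$ agree with $\sigma$ in case (b), and let it be $\bar0$ in case (c). In case (c), $\bar0\in X$ because $\sigma$ preserves $0$. The components of $\mu$ are term operations. In (b) this is because the discriminator allows definitions by equational cases. In (c) it is because $x\land(s\leftrightarrow t)\in C$ for $s,t\in C$. So $\mu$ is a most general unifier.

(d), (e) The solutions of $x_1\land x_2=x_3\lor x_4$ form the set
\[
Q=\{0000,\ 1000,\ 0100,\ 1110,\ 1101,\ 1111\}.
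\]
We use the variables $l,r,x_1,\dots,x_4$ and the following equations, where $i=1,\dots,4$ and $\med$ is the median:
\begin{align*}
\text{(d)}\quad&l\land x_i\approx l,\qquad x_i\land r\approx x_i,\qquad x_1\land x_2\approx r\land(x_3\lor x_4);\\
\text{(e)}\quad&\med(l,r,x_i)\approx x_i,\qquad\med(l,x_1,x_2)\approx\med(r,x_3,x_4).
\end{align*}
The solutions are the two constant tuples and the tuples $(0,1,\bar c)$ with $\bar c\in Q$, together with their complements in case (e).

Let $g(\bar z)$ be a monotone map into $Q$, and let $s,t$ be new variables. Define $\hat g(s,t,\bar z)$ to be the constant tuple $(s,\dots,s)$ if $s=t$, and $(0,1,g(\bar z))$ if $(s,t)=(0,1)$. For $(s,t)=(1,0)$ let it be $\bar0$ in case (d), and let it be determined by self-duality in case (e). The components of $\hat g$ are monotone. In case (d) they preserve $1$ and lie below $t$, and in case (e) they are self-dual. So $\hat g$ is a unifier.

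Each unifier $(\sigma_l,\sigma_r,\sigma_1,\dots,\sigma_4)$ is an instance of some $\hat g$. Indeed, put $g_i=\sigma_i\lor\sigma_l$ and substitute $\sigma_l,\sigma_r$ for $s,t$. Next, given $g$ and $g'$, take new variables $y,y'$. Let $g''$ be $0000$, $g$, $g'$, $1111$ when $(y,y')$ is $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, respectively. Substituting $(s,t)$ or $(t,s)$ for $(y,y')$ in $\widehat{g''}$ gives $\hat g$ or $\widehat{g'}$. By Lemma \ref{basic}(iii), the problem is unitary or nullary.

Suppose that it is unitary. Then some $\hat g$, with $g\colon\{0,1\}^m\to Q$, is most general. If $\theta(\hat g)=\widehat{g'}$ and we put $(s,t)=(0,1)$, the first two components force $(\theta(s),\theta(t))=(0,1)$. So every monotone $g'$ into $Q$ equals $g\circ h$ for a monotone map $h$ into $\{0,1\}^m$. Take $k>2^m$ and define $g'$ on the subsets of $\{\alpha_1,\beta_1,\dots,\alpha_k,\beta_k\}$ by
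\[
\emptyset\mapsto0000,\qquad\{\alpha_i\}\mapsto1000,\qquad\{\beta_i\}\mapsto0100,\qquad\{\alpha_i,\beta_i\}\mapsto1110.
\]
Send all other pairs to $1101$ and all larger sets to $1111$. There are $i\neq j$ with $h(\{\beta_i\})=h(\{\beta_j\})$. The point $p=h(\{\alpha_i\})\lor h(\{\beta_i\})$ lies below both $h(\{\alpha_i,\beta_i\})$ and $h(\{\alpha_i,\beta_j\})$. So $g(p)$ lies above $1000$ and $0100$, and below $1110$ and $1101$. Hence $g(p)=1100\notin Q$, a contradiction.

Finally, consider a two-valued logic. We may assume that $1$ is the only designated value and that some formula is unifiable. Then the constant $1$ is a term operation, so each problem of the logic is a problem of the algebra. By the above, only monotone $C$ needs attention. Given a unifier $\sigma$, let $T$ be the set of $i$ with $\sigma_i(\bar0)=1$. For $i\in T$ the operation $\sigma_i$ is constantly $1$. The substitution which sends these $x_i$ to $1$ and fixes the other variables is a unifier, by monotonicity, and it is more general than $\sigma$. There are finitely many sets $T$.
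\end{proof}

\begin{corollary}
An $N$-element algebra, or an $N$-valued logic, with infinitary unification exists if and only if $N\geq3$.
\end{corollary}

The algebra $\mathbf B$ has two J\'onsson terms and two Hagemann--Mitschke terms. A single term of either kind would be a majority term or a Mal'cev term. We do not know whether a finite algebra with such a term can have infinitary unification.

\begin{thebibliography}{99}
\bibitem{Baa} F. Baader, Unification in varieties of idempotent semigroups, \emph{Semigroup Forum} 36 (1987), 127--145.
\bibitem{BF} F. Baader, O. Fern\'andez Gil, The unification type of an equational theory may depend on the instantiation preorder: from results for single theories to results for classes of theories, arXiv:2601.08710.
\bibitem{BS} F. Baader, W. Snyder, Unification theory, in: \emph{Handbook of Automated Reasoning}, vol. I, Elsevier, 2001.
\bibitem{Bak} K. A. Baker, Finite equational bases for finite algebras in a congruence-distributive equational class, \emph{Adv. Math.} 24 (1977), 207--243.
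\bibitem{BP} W. J. Blok, D. Pigozzi, \emph{Algebraizable Logics}, Mem. Amer. Math. Soc. 396, 1989.
\bibitem{BC} S. Bova, L. M. Cabrer, Unification and projectivity in De Morgan and Kleene algebras, \emph{Order} 31 (2014), 159--187.
\bibitem{Bur} S. Burris, Discriminator varieties and symbolic computation, \emph{J. Symbolic Comput.} 13 (1992), 175--207.
\bibitem{CM} L. M. Cabrer, G. Metcalfe, Exact unification and admissibility, \emph{Log. Methods Comput. Sci.} 11(3:23) (2015), 1--15.
\bibitem{DKW1} W. Dzik, S. Kost, P. Wojtylak, Finitary unification in locally tabular modal logics characterized, \emph{Ann. Pure Appl. Logic} 173 (2022), 103072.
\bibitem{DKW2} W. Dzik, S. Kost, P. Wojtylak, Unification types and union splittings in intermediate logics, arXiv:2205.10644 (version of May 2022).
\bibitem{Erd} P. Erd\H os, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.
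\bibitem{Ghi97} S. Ghilardi, Unification through projectivity, \emph{J. Logic Comput.} 7 (1997), 733--752.
\bibitem{Ghi04} S. Ghilardi, Unification, finite duality and projectivity in varieties of Heyting algebras, \emph{Ann. Pure Appl. Logic} 127 (2004), 99--115.
\bibitem{HM} J. Hagemann, A. Mitschke, On $n$-permutable congruences, \emph{Algebra Universalis} 3 (1973), 8--12.
\bibitem{Jon} B. J\'onsson, Algebras whose congruence lattices are distributive, \emph{Math. Scand.} 21 (1967), 110--121.
\bibitem{Lau} D. Lau, \emph{Function Algebras on Finite Sets}, Springer, 2006.
\bibitem{Low} L. L\"owenheim, \"Uber die Aufl\"osung von Gleichungen im logischen Gebietekalkul, \emph{Math. Ann.} 68 (1910), 169--207.
\bibitem{Nip} T. Nipkow, Unification in primal algebras, their powers and their varieties, \emph{J. ACM} 37 (1990), 742--776.
\bibitem{Plo} G. Plotkin, Building-in equational theories, \emph{Machine Intelligence} 7 (1972), 73--90.
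\bibitem{Post} E. L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}, Princeton University Press, 1941.
\bibitem{RT} J. B. Rosser, A. R. Turquette, \emph{Many-Valued Logics}, North-Holland, 1952.
\bibitem{Webb} D. L. Webb, Generation of any $n$-valued logic by one binary operation, \emph{Proc. Nat. Acad. Sci. USA} 21 (1935), 252--254.
\end{thebibliography}

\end{document}
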